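\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,esint,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\calA}{\mathcal A}
\newcommand{\calD}{\mathcal D}
\newcommand{\calE}{\mathcal E}
\newcommand{\calK}{\mathcal K}
\newcommand{\calL}{\mathcal L}
\newcommand{\calNN}{\mathcal{NN}}
\newcommand{\e}{\varepsilon}
\newcommand{\bb}{{\mathrm b}}
\newcommand{\ee}{{\mathrm e}}
\newcommand{\ho}{{\mathrm{hom}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\medskip\noindent\textit{Step #1. }}

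\title{A short proof of stochastic homogenization for nonconvex\\
discrete energies with degenerate growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Neukamm, Sch\"affner and Schl\"omerkemper showed that nonconvex lattice energies
whose $p$-growth is weighted by a stationary ergodic field $\lambda$
$\Gamma$-converge to a non-degenerate integral functional. We give a short proof
of their theorem. The homogenized density is defined by an obstacle problem, in
which the corrector is bounded by the distance to the boundary. Any function is
turned into a competitor by a pointwise projection onto balls, and the error is
controlled by a geometric series. No gluing by cut-off functions and no weighted
embedding is needed, and scalar and vector-valued problems are treated alike. The
proof uses only $\mathbb E[\lambda+\lambda^{-1/(p-1)}]<\infty$. It therefore also
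removes the higher moments assumed originally in the vectorial case, and the
convexity at infinity assumed in the scalar case.
\end{abstract}

\tableofcontents

\section{Introduction}

Variational proofs of homogenization depend on changing the boundary values of a
function at a small cost in energy. Under uniform growth conditions this is
routine. Under degenerate growth conditions it is the main difficulty. In this
paper we show that a pointwise projection does the job.

A model case is the lattice $\Z^d$ with its set $\calE$ of nearest-neighbour
edges and the energy
\[
 \e^d\sum_{\ee\in\e\calE\cap A}V\big(\omega;\tfrac{\ee}{\e},\nabla u(\ee)\big),
 \qquad u:\e\Z^d\to\R^n .
\]
The potentials $V(\omega;\ee,r)$ are stationary and ergodic, need not be convex
in $r$, and grow like $\lambda(\omega;\ee)|r|^p$. The weight $\lambda$ may be
arbitrarily large and arbitrarily small. Neukamm, Sch\"affner and
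Schl\"omerkemper \cite[Theorem~3.1]{NSS} proved almost sure $\Gamma$-convergence
to a deterministic integral functional with standard $p$-growth. They assume
$\mathbb E[\lambda^\alpha+\lambda^{-\beta}]<\infty$ with $\alpha\ge1$ and
$\beta\ge\frac1{p-1}$, together with one of two further hypotheses:
\begin{enumerate}[(A)]
\item $\alpha>1$ and $\frac1\alpha+\frac1\beta\le\frac pd$;
\item $n=1$, and $V$ is convex up to a perturbation of lower order.
\end{enumerate}
Each hypothesis has its own gluing construction. Joining $u$ to a boundary datum
$g$ with a cut-off function $\zeta$ produces the error
$\lambda|u-g|^p|\nabla\zeta|^p$. Under (A) this error is handled by a compact
embedding in weighted spaces. Under (B) one first truncates $u-g$, and convexity
controls the edges affected by the truncation.

We prove the theorem without (A) or (B), see Theorem~\ref{T:main}. Let $\rho$ be
the distance to the boundary of a cube, and let $\phi_k(x)$ be the projection of
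$(u-g)(x)$ onto the ball of radius $2^{-k}\rho(x)$ about the origin. Then
$g+\phi_k$ has the boundary values of $g$. On each edge $\ee$,
\begin{equation}\label{intro:key}
 \sum_{k\ge1:\ \phi_k\ne u-g\text{ on }\ee}|\nabla\phi_k(\ee)|
 \le 8|\nabla(u-g)(\ee)|+2 .
\end{equation}
This estimate involves a single edge, so it can be multiplied by any weight, and
its right-hand side does not contain $|u-g|$. Averaging over $k$ gives one
comparison inequality, from which the lower bound and the continuity of the
homogenized density both follow.

\smallskip
The use of the subadditive ergodic theorem \cite{AK} in homogenization goes back
to Dal Maso and Modica \cite{DMM}; see \cite{MM} for nonconvex integrands and
\cite{ACG} for lattices. Apart from \cite{NSS}, the closest work is that of
M.~Ruf and T.~Ruf \cite{RR}. They showed, for integral functionals in the
continuum, that the exponents $\alpha=1$ and $\beta=\frac1{p-1}$ suffice without
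(A) or (B). Their argument has three layers: a vectorial truncation that reduces
matters to bounded sequences, a cut-off argument for such sequences, and a
strengthened ergodic theorem giving weak $L^1$-convergence of the weights.
Truncation is also central in \cite{RS}, for convex integrands, and in
\cite{APS}, where it is combined with the localization method under Orlicz
growth.

The present proof is shorter than those of \cite{NSS,RR} for the following
reasons.
\begin{itemize}
\item Truncating and adjusting the boundary values are one operation, and there
is one averaging. Estimate \eqref{intro:key} takes the place of both gluing
lemmas of \cite{NSS}, of their weighted Poincar\'e inequality and of their
weighted compactness lemma. It also takes the place of the three layers of
\cite{RR}.
\item The constraint $|\phi|\le\rho$ is built into the cell problem. It preserves
subadditivity and makes correctors on small cubes uniformly small. Recovery
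sequences then converge without any gradient estimate.
\item No compactness theorem is needed. The moment of $\lambda^{-1}$ is used in
one application of H\"older's inequality, which gives both the domain of the
limit and the coercivity of its density.
\end{itemize}
Several ingredients are borrowed. Choosing a competitor by averaging is De
Giorgi's idea \cite{DG}; it is applied to truncation levels in \cite{BDV,CDSZ,RR}.
Scalar truncation for degenerate weights goes back to \cite{CS}. The estimate for
projections behind \eqref{intro:key} is a variant of an inequality of Massera and
Sch\"affer \cite{MS}. Our passage from cubes to domains is a dyadic form of the
blow-up method \cite{FM}. From \cite{NSS} we take the splitting of the weight at
a large level, the duality argument for Lemma~\ref{L:domain}, and the idea of
deducing continuity of the density from recovery sequences for affine maps.

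\smallskip
Section~\ref{S:setting} describes the model. Section~\ref{S:main} states the
theorem and the steps of its proof, and Section~\ref{S:proofs} carries them out.
Besides textbook real analysis and Sobolev space theory, the only result used
without proof is the subadditive ergodic theorem.

\subsection*{Notation}
\begin{itemize}
\item $d\ge2$, $n\ge1$, $\N=\{1,2,\dots\}$, $Y=[0,1)^d$ and $t_+=\max\{t,0\}$.
\item A cube of side $\ell$ is a set $a+\ell Y$ with $a\in\R^d$. The dyadic cubes
of side $2^{-j}$ form the partition $\calD_j=\{2^{-j}(z+Y):z\in\Z^d\}$.
\item $g_F(x)=Fx$ for $F\in\R^{n\times d}$. Norms of vectors and matrices are
Euclidean.
\item $C$ is a constant that may change from line to line. It depends only on the
data of Section~\ref{S:setting}, and not on $\omega$ or $\e$.
\item Hypotheses on a family $(u_\e)$ may be read along any sequence
$\e\downarrow0$.
\end{itemize}

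\section{Setting of the problem}\label{S:setting}

The model is that of \cite{NSS}, with sums indexed by edges.

\paragraph{The graph}
The vertex set $\calL\subset\R^d$ is $\Z^d$-periodic, contains $0$, and has
finitely many points in $Y$. The set $\calE$ of oriented edges $[x,y]$ between
distinct vertices is $\Z^d$-periodic, and $\calE_0=\{[x,y]\in\calE:x\in Y\}$ is
finite. We fix a periodic subset $\calNN\subset\calE$ such that $(\calL,\calNN)$
is connected when orientations are ignored, and put
$\calNN_0=\calNN\cap\calE_0$.

Each $\ee\in\e\calE$ can be written uniquely as $\ee=z_\ee+\e\bb_\ee$ with
$z_\ee\in\e\Z^d$ and $\bb_\ee\in\calE_0$. For $A\subset\R^d$ let
\[
 \calE^\e(A)=\{\ee\in\e\calE:z_\ee\in A\},\qquad
 \calNN^\e(A)=\calE^\e(A)\cap\e\calNN .
\]
The sets $z+\e Y$ with $z\in\e\Z^d$ are called cells. We fix $R\ge2\sqrt d$ so
large that all endpoints of edges in $\calE_0$ have norm at most $R$, and any two
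vertices in $\overline Y$ are joined by a path of edges $\ee\in\calNN$ with
$|z_\ee|\le R$.

\paragraph{Discrete derivative}
For $u:\e\calL\to\R^n$ and $\ee=[x,y]\in\e\calE$ put
\[
 \nabla u(\ee)=\frac{u(y)-u(x)}{|y-x|}.
\]
Fix a $\Z^d$-periodic triangulation with vertex set $\calL$ that subdivides
$\overline Y$. We identify $u$ with its continuous piecewise affine interpolation
on the $\e$-scaled triangulation, and write $\calA^\e$ for the space of these
interpolations. For $u\in\calA^\e$ and $z\in\e\Z^d$,
\begin{align}
 \e^d\sup_{z+\e Y}|u|&\le C\int_{z+\e Y}|u|\,dx,\label{eq:values}\\
 \|\nabla u\|_{L^\infty(z+\e Y)}
 &\le C\sum_{\ee\in\e\calNN,\ |z_\ee-z|\le\e R}|\nabla u(\ee)|.
 \label{eq:gradients}
\end{align}
By scaling it is enough to check this for $\e=1$ and $z=0$. Then
\eqref{eq:values} is the equivalence of norms in finite dimension. For
\eqref{eq:gradients}, bound $\nabla u$ on each simplex by differences of vertex
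values, and sum along the paths from the definition of $R$.

\paragraph{Interaction potentials and energy}
Let $(\tau_z)_{z\in\Z^d}$ be an ergodic, measure preserving action of $\Z^d$ on a
probability space $(\Omega,\mathcal F,\mathbb P)$. For $\bb\in\calE_0$ let
$V_\bb:\Omega\times\R^n\to[0,\infty)$ be measurable in the first variable and
continuous in the second. For $\ee\in\e\calE$ we abbreviate
$V_\ee=V_{\bb_\ee}(\tau_{z_\ee/\e}\omega;\cdot)$. The energy is
\[
 E_\e(\omega;u,A)=\e^d\sum_{\ee\in\calE^\e(A)}V_\ee(\nabla u(\ee))
 \qquad\text{for }u\in\calA^\e,
\]
and $E_\e(\omega;u,A)=\infty$ for all other $u\in L^1_{\rm loc}(\R^d,\R^n)$. For
$u\in\calA^\e$ it is nonnegative and additive in $A$. We usually omit $\omega$.

\paragraph{Moment conditions}
The following is assumed throughout.

\begin{assumption}\label{A}
There are $p\in(1,\infty)$, $c_1>0$ and random variables
$\lambda_\bb:\Omega\to[0,\infty)$, $\bb\in\calE_0$, such that for all $\omega$
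and $r$
\[
 \lambda_\bb(\omega)\big(\tfrac1{c_1}|r|^p-c_1\big)\le V_\bb(\omega;r)
 \le c_1\big(1+\lambda_\bb(\omega)(|r|^p+1)\big).
\]
Moreover, $\mathbb E[\lambda_\bb]<\infty$ for $\bb\in\calE_0$, and
$\mathbb E[\lambda_\bb^{-1/(p-1)}]<\infty$ for $\bb\in\calNN_0$.
\end{assumption}

With $\lambda_\ee=\lambda_{\bb_\ee}(\tau_{z_\ee/\e}\omega)$ and
$\Lambda_\ee=1+\lambda_\ee$, the growth condition gives
\begin{equation}\label{eq:growth}
 V_\ee(r)\le C(\lambda_\ee|r|^p+\Lambda_\ee),\qquad
 \lambda_\ee|r|^p\le C(V_\ee(r)+\Lambda_\ee).
\end{equation}

\section{Main result}\label{S:main}

\begin{theorem}\label{T:main}
Under Assumption~\ref{A} there are a continuous function
$W_\ho:\R^{n\times d}\to[0,\infty)$ with
\begin{equation}\label{eq:Wgrowth}
 \tfrac1C|F|^p-C\le W_\ho(F)\le C(1+|F|^p)
\end{equation}
and a set $\Omega'$ of probability one with the following property. For every
$\omega\in\Omega'$, every bounded Lipschitz domain $A\subset\R^d$ and every
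$q\in[1,p]$, the functionals $E_\e(\omega;\cdot,A)$ $\Gamma$-converge in the
$L^q(A)$-topology, as $\e\downarrow0$, to
\[
 E_\ho(u,A)=\begin{cases}
 \displaystyle\int_AW_\ho(\nabla u)\,dx&\text{if }u\in W^{1,p}(A,\R^n),\\
 \infty&\text{otherwise.}\end{cases}
\]
\end{theorem}

\begin{remark}
This contains \cite[Theorem~3.1]{NSS}. The moment conditions imposed there, with
$1\le\alpha\le\infty$ and $\frac1{p-1}\le\beta\le\infty$, imply
Assumption~\ref{A}. The exponent used there is $q=\frac{\beta}{\beta+1}p$, which
lies in $[1,p]$. Since the $\Gamma$-limit determines its density, our $W_\ho$
equals that of \cite{NSS} whenever their hypotheses hold.
\end{remark}

\subsection{Outline of the proof of Theorem~\ref{T:main}}

A \emph{subadditive process} assigns to each bounded set $A\subset\R^d$ a
nonnegative function $\mu(\cdot;A)\in L^1(\Omega)$, depending only on
$A\cap\Z^d$, such that
\[
 \mu(\omega;A+z)=\mu(\tau_z\omega;A),\qquad
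 \mu(\omega;A\cup B)\le\mu(\omega;A)+\mu(\omega;B)
\]
for $z\in\Z^d$ and disjoint $A,B$. We set
$\bar\mu=\inf_{k\in\N}k^{-d}\,\mathbb E[\mu(\cdot;kY)]$.

\begin{theorem}[Akcoglu--Krengel \cite{AK}; see also {\cite[Theorem~1]{ACG}} and
\cite{LM}]\label{T:AK}
Let $\mu$ be a subadditive process and $Q$ a cube with corners in $\Z^d$. Then
almost surely $k^{-d}\mu(\omega;kQ)\to\bar\mu|Q|$ as $k\to\infty$ in $\N$.
\end{theorem}

We use this in the following standard form, derived in Appendix~\ref{S:app}.

\begin{corollary}\label{C:erg}
If $\mu$ is a subadditive process, then almost surely
$\e^d\mu(\omega;\frac1\e Q)\to\bar\mu|Q|$ as $\e\downarrow0$ for all cubes $Q$.
If $0\le f\in L^1(\Omega)$, then almost surely
\begin{equation}\label{eq:birkhoff}
 \lim_{\e\downarrow0}\e^d\sum_{z\in\e\Z^d}f(\tau_{z/\e}\omega)\psi(z)
 =\mathbb E[f]\int_{\R^d}\psi\,dx
\end{equation}
for all Riemann integrable $\psi$ with compact support.
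\end{corollary}

Let $\Omega_0$ be a set of probability one on which $\lambda_\bb(\tau_z\omega)>0$
for all $\bb\in\calNN_0$ and $z\in\Z^d$, and on which \eqref{eq:birkhoff} holds
for the countably many functions
\[
 f_*=\sum_{\bb\in\calNN_0}\lambda_\bb^{-1/(p-1)},\qquad
 f_M=\sum_{\bb\in\calE_0}(1+\lambda_\bb-M)_+\quad(M=0,1,2,\dots).
\]
By dominated convergence, $\mathbb E[f_M]\to0$ as $M\to\infty$.

\medskip
For a bounded set $A$ we define the obstacle, the admissible set and the cell
problem by
\begin{align*}
 \rho^\e_A(x)&=\big(\dist(x,\e\Z^d\setminus A)-\e R\big)_+,\\
 \calK^\e(A)&=\{\phi\in\calA^\e:\ |\phi|\le\rho^\e_A\text{ on }\e\calL\},\\
 m_\e(F,A)&=\min\{E_\e(g_F+\phi,A):\ \phi\in\calK^\e(A)\}.
\end{align*}
The homogenized density is
\[
 W_\ho(F)=\inf_{k\in\N}k^{-d}\,\mathbb E[m_1(F,kY)].
\]

\begin{lemma}[Cell problem]\label{L:cell}
For each $F\in\R^{n\times d}$ we have $0\le W_\ho(F)\le C(1+|F|^p)$, and there is
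a set $\Omega_F\subset\Omega_0$ of probability one on which
$m_\e(F,Q)\to|Q|W_\ho(F)$ for all cubes $Q$.
\end{lemma}

Call $g:\R^d\to\R^n$ \emph{piecewise affine} if it is Lipschitz and almost every
point has a neighbourhood on which $g$ is affine. The gradients on such
neighbourhoods are the \emph{slopes} of $g$. Placing minimizers of the cell
problem side by side gives an upper bound for these maps.

\begin{lemma}[Recovery sequence for piecewise affine maps]\label{L:affine}
Let $g$ be piecewise affine, and let $\omega\in\Omega_F$ for every slope $F$ of
$g$. Let $A$ be bounded with $|\partial A|=0$. Then there are $u_\e\in\calA^\e$
such that $u_\e\to g$ uniformly and
\[
 \limsup_{\e\downarrow0}E_\e(u_\e,A)\le\int_AW_\ho(\nabla g)\,dx .
\]
\end{lemma}

The next two lemmas are the core of the argument. For $s\ge0$ and $a\in\R^n$ let
$P_sa=a$ if $|a|\le s$, and $P_sa=sa/|a|$ otherwise.

\begin{lemma}[Projection]\label{L:proj}
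Let $w:\e\calL\to\R^n$, and let $\rho:\R^d\to[0,\infty)$ be $1$-Lipschitz. For
$k\in\N$ put $\phi_k(x)=P_{2^{-k}\rho(x)}w(x)$. For $\ee\in\e\calE$ let $I_\ee$
be the set of $k\in\N$ such that $|w|>2^{-k}\rho$ at some endpoint of $\ee$. Then
\[
 \sum_{k\in I_\ee}|\nabla\phi_k(\ee)|\le8|\nabla w(\ee)|+2 .
\]
\end{lemma}

\begin{lemma}[Comparison]\label{L:comp}
For each $\eta>0$ there is a constant $C_\eta$ with the following property. Let
$g$ be affine with gradient $F$, let $\omega\in\Omega_F$, and let $Q$ be a cube
of side $\ell$. If $u_\e\in\calA^\e$ and $u_\e\to u$ in $L^1(Q,\R^n)$, then
\[
 W_\ho(F)\le(1+\eta)\liminf_{\e\downarrow0}\frac{E_\e(u_\e,Q)}{|Q|}
 +(1+|F|^p)\Big(\eta+\frac{C_\eta}{\ell}\fint_Q|u-g|\,dx\Big).
\]
\end{lemma}

The negative moment of the weights enters only through the next statement.

\begin{lemma}[Domain of the limit]\label{L:domain}
Let $\omega\in\Omega_0$ and let $A$ be a bounded Lipschitz domain. Suppose that
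$u_\e\to u$ in $L^1(A,\R^n)$ and
$L:=\liminf_{\e\downarrow0}E_\e(u_\e,A)<\infty$. Then $u\in W^{1,p}(A,\R^n)$ and
$\int_A|\nabla u|^p\,dx\le C(L+|A|)$.
\end{lemma}

Set $\Omega'=\bigcap_{F\in\Q^{n\times d}}\Omega_F$. Theorem~\ref{T:main} is the
combination of the following three propositions, each a quick consequence of the
lemmas.

\begin{proposition}[The density]\label{P:W}
$W_\ho$ is continuous and satisfies \eqref{eq:Wgrowth}.
\end{proposition}

\begin{proposition}[Lower bound]\label{P:inf}
Let $\omega\in\Omega'$ and let $A$ be a bounded Lipschitz domain. If $u_\e\to u$
in $L^1(A,\R^n)$, then $\liminf_{\e\downarrow0}E_\e(u_\e,A)\ge E_\ho(u,A)$.
\end{proposition}

\begin{proposition}[Recovery sequence]\label{P:sup}
Let $\omega\in\Omega'$, let $A$ be a bounded Lipschitz domain and let
$u\in W^{1,p}(A,\R^n)$. Then there are $u_\e\in\calA^\e$ with $u_\e\to u$ in
$L^p(A,\R^n)$ and $\limsup_{\e\downarrow0}E_\e(u_\e,A)\le E_\ho(u,A)$.
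\end{proposition}

\section{Proofs}\label{S:proofs}

We use twice the usual diagonal argument: if $a(\e,j)\ge0$ and
$\lim_{j\to\infty}\limsup_{\e\downarrow0}a(\e,j)=0$, then $a(\e,j(\e))\to0$ for a
suitable choice of $j(\e)$.

\subsection{The cell problem and piecewise affine maps:
Lemmas~\ref{L:cell} and~\ref{L:affine}}

The obstacle $\rho^\e_A$ is $1$-Lipschitz and increases with $A$. For a cube $Q$
of side $\ell$,
\begin{equation}\label{eq:rho}
 \dist(x,\R^d\setminus Q)-\e R\le\rho^\e_Q(x)\le\ell .
\end{equation}
The second inequality holds because every $x$ lies within distance
$\e\sqrt d+\ell+\e$ of $\e\Z^d\setminus Q$.

If $z\in\e\Z^d\setminus A$, then by the choice of $R$ the obstacle $\rho^\e_A$
vanishes on the cell $z+\e Y$ and at both endpoints of every edge with $z_\ee=z$.
Consider now finitely many disjoint sets $A_i\subset A$ and functions
$\phi_i\in\calK^\e(A_i)$. At each vertex at most one $\phi_i$ is nonzero, so
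$\sum_i\phi_i\in\calK^\e(A)$. Moreover $\nabla\phi_i(\ee)=0$ unless
$z_\ee\in A_i$. Hence, for every $v\in\calA^\e$,
\begin{equation}\label{eq:patch}
 E_\e\Big(v+\sum_i\phi_i,A\Big)
 =\sum_iE_\e(v+\phi_i,A_i)+E_\e\Big(v,A\setminus\bigcup_iA_i\Big).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{L:cell}]
The set $\calK^\e(A)$ contains $0$, is a compact subset of a finite-dimensional
space, and does not depend on $\omega$. The energy is continuous in $\phi$. So
the minimum $m_\e(F,A)$ is attained, and it is measurable because it equals the
infimum over a countable dense set. Testing with $\phi=0$ and using
\eqref{eq:growth}, we get
\[
 0\le m_1(F,A)\le C(1+|F|^p)\sum_{z\in\Z^d\cap A}f_0(\tau_z\omega).
\]
This gives integrability and the bounds on $W_\ho$. The quantity $m_1(F,A)$
depends on $A$ only through $A\cap\Z^d$. It is stationary because
$\rho^1_{A+z}=\rho^1_A(\cdot-z)$, and subadditive by \eqref{eq:patch}. Finally,
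rescaling gives $m_\e(F,Q)=\e^dm_1(F,\frac1\e Q)$, and Corollary~\ref{C:erg}
applies.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:affine}]
Let $\mathcal Q_j$ consist of the cubes $Q\in\calD_j$ with $Q\subset A$ such that
$g$ is affine, with slope $F_Q$, in a neighbourhood of $\overline Q$. Let $A_j$
be their union. Almost every point of $A$ lies in $A_j$ for all large $j$, so
$|A\setminus A_j|\to0$.

Let $g_\e\in\calA^\e$ interpolate $g$, let $\phi_{\e,Q}$ be a minimizer for
$m_\e(F_Q,Q)$, and put
\[
 u_{\e,j}=g_\e+\sum_{Q\in\mathcal Q_j}\phi_{\e,Q}.
\]
If $K$ is the Lipschitz constant of $g$, then
$\|u_{\e,j}-g\|_\infty\le2^{-j}+\e\sqrt d\,K$ by \eqref{eq:rho}. For fixed $j$
and small $\e$, identity \eqref{eq:patch} reads
\[
 E_\e(u_{\e,j},A)=\sum_{Q\in\mathcal Q_j}m_\e(F_Q,Q)+E_\e(g_\e,A\setminus A_j).
\]
We have $|\nabla g_\e(\ee)|\le K$ on every edge, and the boundary of
$A\setminus A_j$ is a null set. Thus Lemma~\ref{L:cell}, \eqref{eq:growth} and
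\eqref{eq:birkhoff} give
\[
 \limsup_{\e\downarrow0}E_\e(u_{\e,j},A)
 \le\int_AW_\ho(\nabla g)\,dx+C(1+K^p)|A\setminus A_j| .
\]
A diagonal sequence has the required properties.
\end{proof}

\subsection{Projection and comparison: Lemmas~\ref{L:proj} and~\ref{L:comp}}

\begin{proof}[Proof of Lemma~\ref{L:proj}]
Let $a,b\in\R^n$ and $s,s'\ge0$ with $|a|>s$. We first show that
\begin{equation}\label{eq:MS}
 |P_sa-P_{s'}b|\le\frac{2s}{|a|}\,|a-b|+|s-s'| .
\end{equation}
Since $|P_sb-P_{s'}b|\le|s-s'|$ and $P_0=0$, we may assume $s'=s>0$. Put
$t=\max\{|b|,s\}$. Then $|b|\le t$ and $\big|t-|a|\big|\le|a-b|$, so
\eqref{eq:MS} follows from the identity
\[
 P_sa-P_sb=\frac{sa}{|a|}-\frac{sb}{t}
 =\frac{s}{|a|}\Big(a-b+\big(t-|a|\big)\frac bt\Big).
\]
Now let $x$ be an endpoint of $\ee$. For each $k$ with $|w(x)|>2^{-k}\rho(x)$,
inequality \eqref{eq:MS} and the Lipschitz bound on $\rho$ give
\[
 |\nabla\phi_k(\ee)|\le2\,\frac{2^{-k}\rho(x)}{|w(x)|}\,|\nabla w(\ee)|+2^{-k}.
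\]
For these $k$ the quotients $2^{-k}\rho(x)/|w(x)|$ are less than $1$ and form a
geometric sequence with ratio $\frac12$. The sum of the right-hand sides is
therefore at most $4|\nabla w(\ee)|+1$. Adding the contributions of the two
endpoints proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:comp}]
Fix $N,M\in\N$ and $\delta\in(0,\frac12)$. We apply Lemma~\ref{L:proj} with
$w=u_\e-g$ and $\rho=\rho^\e_Q$. Every $\phi_k$ belongs to $\calK^\e(Q)$. Put
$\chi_\ee=1$ if $|w|>2^{-N}\rho$ at some endpoint of $\ee$, and $\chi_\ee=0$
otherwise.

\step{1} Averaging.

If $k\notin I_\ee$, then $g+\phi_k=u_\e$ at both endpoints of $\ee$. If
$k\in I_\ee$ and $k\le N$, then $\chi_\ee=1$. The first inequality in
\eqref{eq:growth} therefore gives
\[
 \sum_{k=1}^NV_\ee\big(\nabla(g+\phi_k)(\ee)\big)
 \le NV_\ee(\nabla u_\e(\ee))+CN(1+|F|^p)\Lambda_\ee\chi_\ee
 +C\lambda_\ee\sum_{k\in I_\ee}|\nabla\phi_k(\ee)|^p .
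\]
By Lemma~\ref{L:proj} and the second inequality in \eqref{eq:growth},
\[
 \lambda_\ee\sum_{k\in I_\ee}|\nabla\phi_k(\ee)|^p
 \le\lambda_\ee\big(8|\nabla u_\e(\ee)|+8|F|+2\big)^p
 \le CV_\ee(\nabla u_\e(\ee))+C(1+|F|^p)\Lambda_\ee .
\]
We also have $\Lambda_\ee\chi_\ee\le(\Lambda_\ee-M)_++M\chi_\ee$. Since
$m_\e(F,Q)\le\frac1N\sum_{k=1}^NE_\e(g+\phi_k,Q)$, summing over the edges yields
\begin{equation}\label{eq:average}
 m_\e(F,Q)\le\Big(1+\frac CN\Big)E_\e(u_\e,Q)
 +C(1+|F|^p)\,\e^d\!\!\sum_{\ee\in\calE^\e(Q)}\!
 \Big(\frac{\Lambda_\ee}N+(\Lambda_\ee-M)_++M\chi_\ee\Big).
\end{equation}

\step{2} Counting the modified edges.

Let $Q'$ be the cube concentric with $Q$ of side $(1-2\delta)\ell$, and let
$4\e R<\delta\ell$. Consider an edge $\ee=[x,y]\in\calE^\e(Q')$. The cells
containing $x$ and $y$ lie in $Q$, and $\rho\ge\delta\ell/2$ at $x$ and $y$ by
\eqref{eq:rho}. Hence
\[
 \chi_\ee\le\frac{2^{N+1}}{\delta\ell}\big(|w(x)|+|w(y)|\big).
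\]
We sum this using \eqref{eq:values}; each cell contains endpoints of at most $C$
edges. For the edges with $z_\ee\in Q\setminus Q'$ we use $\chi_\ee\le1$. This
gives
\begin{equation}\label{eq:count}
 \limsup_{\e\downarrow0}\e^d\sum_{\ee\in\calE^\e(Q)}\chi_\ee
 \le C\delta|Q|+\frac{C2^N}{\delta\ell}\int_Q|u-g|\,dx .
\end{equation}

\step{3} Conclusion.

Divide \eqref{eq:average} by $|Q|$ and let $\e\downarrow0$. By
Lemma~\ref{L:cell}, \eqref{eq:birkhoff} and \eqref{eq:count},
\begin{align*}
 W_\ho(F)\le{}&\Big(1+\frac CN\Big)\liminf_{\e\downarrow0}\frac{E_\e(u_\e,Q)}{|Q|}\\
 &+C(1+|F|^p)\Big(\frac1N+\mathbb E[f_M]+M\delta
 +\frac{M2^N}{\delta\ell}\fint_Q|u-g|\,dx\Big).
\end{align*}
It remains to choose $N$ and $M$ large, and then $\delta$ small, in terms of
$\eta$.
\end{proof}

\subsection{Domain of the limit: Lemma~\ref{L:domain}}

\begin{proof}[Proof of Lemma~\ref{L:domain}]
Pass to a subsequence with $u_\e\in\calA^\e$ and $E_\e(u_\e,A)\to L$. Let
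$p'=\frac p{p-1}$, let $\psi\in C_c^\infty(A,\R^{n\times d})$, and put
$\psi_\ee=|\psi(z_\ee)|+2\e R\|\nabla\psi\|_\infty$. Then $|\psi|\le\psi_\ee$ on
every cell $z+\e Y$ with $|z-z_\ee|\le\e R$. We integrate by parts, use
\eqref{eq:gradients} on the cells that meet the support of $\psi$, and apply
H\"older's inequality. For small $\e$ this gives
\begin{align*}
 \Big|\int_Au_\e\cdot\operatorname{div}\psi\,dx\Big|
 &\le C\e^d\sum_{\ee\in\calNN^\e(A)}|\nabla u_\e(\ee)|\,\psi_\ee\\
 &\le C\Big(\e^d\!\!\sum_{\ee\in\calNN^\e(A)}\!\!
 \lambda_\ee|\nabla u_\e(\ee)|^p\Big)^{\frac1p}
 \Big(\e^d\!\!\sum_{\ee\in\calNN^\e(A)}\!\!
 \lambda_\ee^{-\frac1{p-1}}\psi_\ee^{p'}\Big)^{\frac1{p'}} .
\end{align*}
Note that $\psi_\ee^{p'}-|\psi(z_\ee)|^{p'}\to0$ uniformly in $\ee$. By
\eqref{eq:growth}, and by \eqref{eq:birkhoff} for $f_0$ and $f_*$, we obtain in
the limit
\[
 \Big|\int_Au\cdot\operatorname{div}\psi\,dx\Big|
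 \le C(L+|A|)^{1/p}\,\|\psi\|_{L^{p'}(A)} .
\]
By duality $\nabla u\in L^p(A)$, with the asserted bound. As $A$ is a bounded
Lipschitz domain, repeated use of the Sobolev embedding gives $u\in L^p(A)$.
\end{proof}

\subsection{Growth and continuity of the density: Proposition~\ref{P:W}}

\begin{proof}[Proof of Proposition~\ref{P:W}]
The upper bound in \eqref{eq:Wgrowth} is part of Lemma~\ref{L:cell}. For the
lower bound choose $\omega\in\Omega_F$, and apply Lemma~\ref{L:domain} on
$(0,1)^d$ to the sequence that Lemma~\ref{L:affine} provides for $g_F$. The
result is $|F|^p\le C(W_\ho(F)+1)$.

Now let $|F|,|G|\le r$ and choose $\omega\in\Omega_F\cap\Omega_G$.
Lemma~\ref{L:affine} provides $u_\e\to g_G$ with
$\limsup_{\e\downarrow0}E_\e(u_\e,Y)\le W_\ho(G)$. Lemma~\ref{L:comp}, with $Q=Y$
and $g=g_F$, then shows that
\[
 W_\ho(F)-W_\ho(G)\le C(1+r^p)\big(\eta+C_\eta|F-G|\big)
 \qquad\text{for all }\eta>0 .
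\]
Since $F$ and $G$ can be exchanged, $W_\ho$ is uniformly continuous on bounded
sets.
\end{proof}

\subsection{Lower bound: Proposition~\ref{P:inf}}

\begin{proof}[Proof of Proposition~\ref{P:inf}]
We may assume that the lower limit is finite and that $u_\e\in\calA^\e$. Then
$u\in W^{1,p}(A,\R^n)$ by Lemma~\ref{L:domain}. Define
\[
 h_j=\sum_{Q\in\calD_j,\ Q\subset A}\mathbf 1_Q\,
 \liminf_{\e\downarrow0}\frac{E_\e(u_\e,Q)}{|Q|}.
\]
As the energy is nonnegative and additive,
$\int_Ah_j\,dx\le\liminf_{\e\downarrow0}E_\e(u_\e,A)$ for every $j$. By Fatou's
lemma it suffices to prove $W_\ho(\nabla u)\le\liminf_{j\to\infty}h_j$ almost
everywhere in $A$.

Let $x\in A$ be a Lebesgue point of $\nabla u$, and let $Q_j\in\calD_j$ contain
$x$. Then $Q_j\subset A$ for large $j$. Choose $F_j\in\Q^{n\times d}$ with
$F_j\to\nabla u(x)$. Let $g_j$ be the affine map with gradient $F_j$ that has the
same mean as $u$ on $Q_j$. By Poincar\'e's inequality,
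\[
 2^j\fint_{Q_j}|u-g_j|\,dy\le C\fint_{Q_j}|\nabla u-F_j|\,dy\longrightarrow0 .
\]
We apply Lemma~\ref{L:comp} to $g_j$ on $Q_j$ and let $j\to\infty$. Since $W_\ho$
is continuous,
\[
 W_\ho(\nabla u(x))\le(1+\eta)\liminf_{j\to\infty}h_j(x)
 +\eta\,(1+|\nabla u(x)|^p).
\]
Letting $\eta\downarrow0$ completes the proof.
\end{proof}

\subsection{Recovery sequence: Proposition~\ref{P:sup}}

\begin{proof}[Proof of Proposition~\ref{P:sup}]
There are piecewise affine maps $g_j$ with slopes in $\Q^{n\times d}$ such that
$g_j\to u$ in $W^{1,p}(A,\R^n)$. To obtain them, approximate $u$ by a function in
$C_c^\infty(\R^d,\R^n)$, interpolate it on a fine regular triangulation with
rational vertices, and replace the finitely many nonzero vertex values by nearby
rational ones. Proposition~\ref{P:W} implies $E_\ho(g_j,A)\to E_\ho(u,A)$. As
$\omega\in\Omega'$, Lemma~\ref{L:affine} applies to each $g_j$, and a diagonal
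sequence has the required properties.
\end{proof}

\appendix
\section{Proof of Corollary~\ref{C:erg}}\label{S:app}

This is the usual approximation from inside and outside, as in
\cite{DMM,MM,NSS}. The additive process
$\nu(A)=\sum_{z\in\Z^d\cap A}\mu(\{z\})$ satisfies
$\mu(B)\le\mu(A)+\nu(B\setminus A)$ for $A\subset B$. Fix $\omega$ such that the
conclusion of Theorem~\ref{T:AK} holds for $\mu$ and $\nu$ and for all cubes with
integer corners.

Given a cube $Q$, choose cubes $Q^-\Subset Q\Subset Q^+$ with corners in
$\frac1D\Z^d$ for some $D\in\N$, and put $k=D\lfloor\frac1{D\e}\rfloor$. Then
$\e k\to1$, so $kQ^-\subset\frac1\e Q\subset kQ^+$ for small $\e$. Hence
\[
 \mu(kQ^+)-\nu(kQ^+\setminus kQ^-)\le\mu(\tfrac1\e Q)
 \le\mu(kQ^-)+\nu(kQ^+\setminus kQ^-).
\]
After multiplication by $\e^d$, the outer terms converge to
$\bar\mu|Q^\pm|\mp\bar\nu|Q^+\setminus Q^-|$. As $|Q^+\setminus Q^-|$ can be made
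arbitrarily small, the first assertion follows.

For the process $\mu(\omega;A)=\sum_{z\in\Z^d\cap A}f(\tau_z\omega)$, the first
assertion is \eqref{eq:birkhoff} for indicator functions of cubes. A Riemann
integrable $\psi$ with compact support lies between two finite linear
combinations of such indicators whose integrals are arbitrarily close. Since
$f\ge0$, this proves \eqref{eq:birkhoff}.\qed

\begin{thebibliography}{99}

\bibitem{AK}
M.~A. Akcoglu and U.~Krengel,
\emph{Ergodic theorems for superadditive processes},
J. Reine Angew. Math. 323 (1981), 53--67.

\bibitem{ACG}
R.~Alicandro, M.~Cicalese and A.~Gloria,
\emph{Integral representation results for energies defined on stochastic lattices
and application to nonlinear elasticity},
Arch. Ration. Mech. Anal. 200 (2011), 881--943.

\bibitem{APS}
D.~Aruta, F.~Prinari and F.~Solombrino,
\emph{Stochastic homogenization of nonconvex unbounded integral functionals with
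generalized Orlicz growth}, arXiv:2603.29465 (2026).

\bibitem{BDV}
A.~Braides, A.~Defranceschi and E.~Vitali,
\emph{Homogenization of free discontinuity problems},
Arch. Ration. Mech. Anal. 135 (1996), 297--356.

\bibitem{CDSZ}
F.~Cagnetti, G.~Dal Maso, L.~Scardia and C.~I. Zeppieri,
\emph{$\Gamma$-convergence of free-discontinuity problems},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 36 (2019), 1035--1079.

\bibitem{CS}
L.~Carbone and C.~Sbordone,
\emph{Some properties of $\Gamma$-limits of integral functionals},
Ann. Mat. Pura Appl. 122 (1979), 1--60.

\bibitem{DMM}
G.~Dal Maso and L.~Modica,
\emph{Nonlinear stochastic homogenization and ergodic theory},
J. Reine Angew. Math. 368 (1986), 28--42.

\bibitem{DG}
E.~De Giorgi,
\emph{Sulla convergenza di alcune successioni d'integrali del tipo dell'area},
Rend. Mat. (6) 8 (1975), 277--294.

\bibitem{FM}
I.~Fonseca and S.~M\"uller,
\emph{Quasi-convex integrands and lower semicontinuity in $L^1$},
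SIAM J. Math. Anal. 23 (1992), 1081--1098.

\bibitem{LM}
C.~Licht and G.~Michaille,
\emph{Global-local subadditive ergodic theorems and application to homogenization
in elasticity}, Ann. Math. Blaise Pascal 9 (2002), 21--62.

\bibitem{MS}
J.~L. Massera and J.~J. Sch\"affer,
\emph{Linear differential equations and functional analysis,~I},
Ann. of Math. (2) 67 (1958), 517--573.

\bibitem{MM}
K.~Messaoudi and G.~Michaille,
\emph{Stochastic homogenization of nonconvex integral functionals},
RAIRO Mod\'el. Math. Anal. Num\'er. 28 (1994), 329--356.

\bibitem{NSS}
S.~Neukamm, M.~Sch\"affner and A.~Schl\"omerkemper,
\emph{Stochastic homogenization of nonconvex discrete energies with degenerate
growth}, SIAM J. Math. Anal. 49 (2017), 1761--1809; arXiv:1606.06533.
Numbering refers to the arXiv version dated January 24, 2017.

\bibitem{RR}
M.~Ruf and T.~Ruf,
\emph{Stochastic homogenization of degenerate integral functionals and their
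Euler--Lagrange equations}, J. \'Ec. polytech. Math. 10 (2023), 253--303.

\bibitem{RS}
M.~Ruf and M.~Sch\"affner,
\emph{New homogenization results for convex integral functionals and their
Euler--Lagrange equations}, arXiv:2303.15337 (2023).

\end{thebibliography}
\end{document}
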